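# Short proofs for the Dirichlet mechanism and for online rounding of bipartite matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris, Li, Raju and Valieva prove two main theorems: a strong negative correlation bound for their Dirichlet rounding mechanism, and a ratio of 0.68 for oblivious online rounding of bipartite matchings. The first proof uses a power-series analysis of the incomplete Beta function. The second also needs a three-day computer search. We give short, independent proofs of both. The correlation bound follows from a change of measure. The online theorem follows from a telescoping variance bound, which needs no special functions or computer calculation and improves the ratio to $1-1/\sqrt{12}>0.711$.

## 1. Results and previous work

Throughout, $G=(U\cup V,E)$ is a simple bipartite graph with left nodes $U$ and right nodes $V$. Binomial coefficients are defined through the Gamma function.

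### Strong negative correlation

Rounding with strong negative correlation was introduced by Bansal, Srinivasan and Svensson [2] and developed in [3, 4, 5]. An edge set is *stable* [5] if no two of its edges are at distance exactly two in the line graph.

The following is the full, non-asymptotic form of Theorem 1.1 of Harris, Li, Raju and Valieva [1]. The mechanism is defined in Section 2.

**Theorem 1.** *Let $x\in(0,1]^E$ sum to at most 1 at each right node, and let $\rho\in[0,1]^E$ sum to at most 1 at each left node. Put $b_e=\rho_e(1/x_e-1)$. The Dirichlet mechanism selects edges, with indicators $X_e$, so that:*

*(a) each right node has at most one selected edge, and $\mathbb E X_e=x_e$;*

*(b) $\mathbb E\prod_{e\in S}X_e\le\prod_{e\in S}x_e$ for every stable set $S$;*

*(c) distinct edges $e,f$ with a common left node satisfy*
$$\mathbb E[X_eX_f]\le x_ex_f\binom{b_e+b_f}{b_e}^{-1}.$$

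At a left node of total weight $a$, take $\rho_e=x_e/a$. Then $b_e=(1-x_e)/a$, so the factor in (c) tends to $\binom{2/a}{1/a}^{-1}$ as $x_e,x_f\to0$. This is the statement of [1, Theorem 1.1]. The earlier scheme of [5] gives the factor $2/(1+e^{1/a})$.

The only previous proof of (c) that I know is in [1, Section 6 and Appendix A]; the later note [6] quotes the bound from there. That proof expands powers of the incomplete Beta function in series, proves the coefficients nonnegative through a criterion for log-absolute monotonicity, and bounds a double series.

### Oblivious online matching

The $n\ge2$ nodes of $U$ are known in advance. An unknown fractional matching $g$ is fixed in advance, and each $v\in V$ reveals its values $g_{uv}$ on arrival. The algorithm must then irrevocably match $v$ or leave it unmatched. It has *ratio* $\gamma$ if its matching $M$ satisfies $\Pr[e\in M]\ge\gamma g_e$ for every edge of every input.

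Naor, Srinivasan and Wajc [7] obtained ratio 0.652 and showed that $2\sqrt2-2\approx0.828$ cannot be exceeded. Theorem 1.2 of [1] gives 0.68. This is the best previous ratio I know, and the latest one listed in [8] (November 2026). Its proof uses fifth-order bounds from the double series and a four-dimensional box search that ran for about three days [1, Appendix B].

**Theorem 2.** *Let $\gamma^*=1-1/\sqrt{12}=0.7113\ldots$*

*(a) There is an algorithm for oblivious online matching with ratio $\gamma^*$.*

*(b) For $0<\varepsilon<1/5$, there is an explicit algorithm with ratio $\gamma^*-3\varepsilon$ that handles an arrival of degree $d$ in $O(\varepsilon^{-3}d\log^2n)$ operations.*

Taking $\varepsilon=0.01$ gives a ratio above 0.68 in near-linear time. As in [1], we work with exact real numbers. Solving a cubic counts as one operation.

### What is new

- **For Theorem 1,** Lemma 4 replaces the whole series analysis. The mechanism is that of [1], and the reduction to Lemma 4 follows [5].
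- **For Theorem 2,** the ratio and the proof are new. The key is a cubic rescaling under which one inequality, (5), handles edges of every size. The other ingredients are credited in Section 3.

No lemma of [1] is assumed. Beyond elementary probability, we use only textbook properties of the Dirichlet distribution and, for Theorem 2(a) alone, the minimax theorem.

The algorithm in Theorem 2(b) is slower than that of [1] by a factor $O(\log^2n)$, with a large constant. We do not treat the scheduling ratio 1.387, which [1] labels a pseudo-theorem because its numerical calculations are not rigorous.

## 2. Proof of Theorem 1

### Dirichlet facts

$\mathrm{Dir}(\alpha)$ is the law of $T=(G_i/\sum_jG_j)_i$, where the $G_i\sim\mathrm{Gamma}(\alpha_i)$ are independent. A coordinate with parameter zero is identically zero and is omitted from formulas. The density is proportional to $\prod_it_i^{\alpha_i-1}$. Write $|\alpha|=\sum_i\alpha_i$. We use three standard facts.

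**(D1)** Merging coordinates adds their parameters, so $T_i\sim\mathrm{Beta}(\alpha_i,|\alpha|-\alpha_i)$. A Beta variable is stochastically decreasing in its second parameter, since increasing that parameter adds a Gamma variable to the denominator.

**(D2)** The vector $(T_i/(1-T_1))_{i\ne1}$ is independent of $T_1$.

**(D3)** Multiplying the density by a monomial $t^b=\prod_it_i^{b_i}$, with $b\ge0$, shifts the parameters. That is, for bounded $H$ and $T'\sim\mathrm{Dir}(\alpha+b)$,
$$\mathbb E[T^bH(T)]=\frac{\Gamma(|\alpha|)}{\Gamma(|\alpha|+|b|)}\prod_i\frac{\Gamma(\alpha_i+b_i)}{\Gamma(\alpha_i)}\cdot\mathbb E H(T').$$

The next lemma is a special case of the known negative association of Dirichlet vectors [9]. We include its proof.

**Lemma 3.** *Let $(T_1,\dots,T_k,T_0)$ be Dirichlet. If $f_1,\dots,f_k$ are bounded, nonnegative and monotone in the same direction, then $\mathbb E\prod_if_i(T_i)\le\prod_i\mathbb Ef_i(T_i)$.*

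*Proof.* By (D2), $\mathbb E[\prod_{i\ge2}f_i(T_i)\mid T_1=t]$ is monotone in $t$, in the direction opposite to $f_1$. Oppositely monotone functions of one random variable have nonpositive covariance. So we may split off the factor $\mathbb Ef_1(T_1)$. Now merge $T_1$ into $T_0$ and use induction. ∎

### The correlation bound

For $0<\rho<1$, let $I_\rho$ be the distribution function of $\mathrm{Beta}(\rho,1-\rho)$.

**Lemma 4.** *Let $(T_1,T_2,T_0)\sim\mathrm{Dir}(\rho_1,\rho_2,1-\rho_1-\rho_2)$ with $\rho_1,\rho_2>0$. Let $A_i=I_{\rho_i}(T_i)$, $q_i\ge0$ and $b_i=\rho_iq_i$. Then*
$$\Psi:=\frac{\mathbb E[A_1^{q_1}A_2^{q_2}]}{\mathbb E[A_1^{q_1}]\,\mathbb E[A_2^{q_2}]}\le\binom{b_1+b_2}{b_1}^{-1}.$$

*Proof.* Rescaling the integral that defines $I_\rho$ gives
$$I_\rho(t)=\frac{t^\rho}{\mathrm B(\rho,1-\rho)}\int_0^1s^{\rho-1}(1-ts)^{-\rho}\,ds .$$
Hence $A_i^{q_i}=T_i^{b_i}h_i(T_i)$, where $h_i$ is positive and nondecreasing, with $h_i(1)=1$.

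Apply (D3) to each of the three expectations in $\Psi$. The factors $\Gamma(\rho_i+b_i)/\Gamma(\rho_i)$ cancel, leaving
$$\Psi=\frac{\Gamma(1+b_1)\Gamma(1+b_2)}{\Gamma(1+b_1+b_2)}\cdot\frac{\mathbb E[h_1(T_1')h_2(T_2')]}{\mathbb Eh_1(Y_1)\,\mathbb Eh_2(Y_2)},\tag{1}$$
where $T'\sim\mathrm{Dir}(\rho_1+b_1,\rho_2+b_2,1-\rho_1-\rho_2)$ and $Y_i\sim\mathrm{Beta}(\rho_i+b_i,1-\rho_i)$.

The first fraction is the claimed bound. By (D1), $T_i'\sim\mathrm{Beta}(\rho_i+b_i,\,1-\rho_i+b_{3-i})$ is stochastically at most $Y_i$. Together with Lemma 3, this gives
$$\mathbb E[h_1(T_1')h_2(T_2')]\le\mathbb Eh_1(T_1')\,\mathbb Eh_2(T_2')\le\mathbb Eh_1(Y_1)\,\mathbb Eh_2(Y_2).$$
So the second fraction is at most 1. ∎

*Remark.* The second fraction in (1) is also at least $h_1(0)h_2(0)$, where $h_i(0)=(\sin(\pi\rho_i)/(\pi\rho_i))^{q_i}$. This tends to 1 when $\rho_i\to0$ with $b_i$ bounded. So (1) also gives the exact limit of $\Psi$ found in [1, Corollary 6.4].

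### The mechanism and its analysis

Each left node independently draws a Dirichlet vector. The vector has a coordinate $T_e$ with parameter $\rho_e$ for each incident edge, and a slack coordinate that makes the parameters sum to 1. Set $A_e=I_{\rho_e}(T_e)$, which is uniform on $[0,1]$. If $\rho_e\in\{0,1\}$, let $A_e$ be an independent uniform variable instead.

The *rivals* of $e$ are the other edges at its right node. If $e$ has none and $x_e<1$, give it a dummy rival of weight $1-x_e$ from a new left node. Let $s_e\le1-x_e$ be the total weight of the rivals, and put
$$q_e=1/x_e-1,\qquad c_{ef}=q_ex_f/s_e\quad\text{for each rival }f.$$
Thus $\sum_fc_{ef}=q_e$. **Select $e$ if $A_f<A_e^{c_{ef}}$ for every rival $f$.** This is the rule of [1], written without logarithms.

*Proof of Theorem 1.* Since $c_{ef}\ge x_f/x_e$, a selected edge is the unique maximizer of $A_e^{1/x_e}$ at its right node. The variables at a right node are independent, so $\mathbb EX_e=\mathbb EA_e^{q_e}=x_e$. This proves (a).

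By Lemma 3 and the independence of the left nodes, every edge set $S$ satisfies
$$\mathbb E\prod_{e\in S}H_e(A_e)\le\prod_{e\in S}\mathbb EH_e(A_e)\tag{2}$$
whenever the $H_e$ are bounded, nonnegative and monotone in the same direction.

Now let $S$ be stable. We may assume that its edges have distinct right nodes, since otherwise $\prod_{e\in S}X_e=0$. Their sets of rivals are then disjoint. No rival of an edge $e\in S$ shares a left node with an edge $e'\in S$, because $e$ and $e'$ would then be at distance exactly two. So the rivals' variables are independent of $(A_e)_{e\in S}$.

Condition on $(A_e)_{e\in S}$ and apply (2) to the indicators $\mathbf 1[A_f<A_e^{c_{ef}}]$, which are nonincreasing in $A_f$. This gives
$$\mathbb E\prod_{e\in S}X_e\le\mathbb E\prod_{e\in S}A_e^{q_e}.\tag{3}$$
Applying (2) to the right side proves (b).

For (c), the set $\{e,f\}$ is stable, so combine (3) with Lemma 4. If $\rho_e\rho_f=0$, the binomial coefficient is 1 and (b) suffices. ∎

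## 3. Proof of Theorem 2

We first analyze a procedure that serves the neighbors of each arrival in a given priority order. We then choose the orders.

The procedure adapts that of Braverman, Derakhshan, Pollner, Saberi and Wajc [10] for Bayesian matching. They discard nodes to preserve negative correlation and reduce the analysis to bounding $\mathbb E\min(1,R)$; one of their bounds uses the variance. Rescaling an edge according to the load of its offline node comes from [7]. The moment inequality in Lemma 6 is Scarf's [11].

### The basic procedure

Let
$$\delta=1/\sqrt{12},\qquad\varphi(y)=y-\delta y^3.$$
On $[0,1]$ we have $1/8<1-3\delta\le\varphi'\le1$. So $\varphi$ increases from $0$ to $1-\delta=\gamma^*$. Fix $0<\gamma\le\gamma^*$.

Each offline node $i$ is *open* ($F_i=1$) or *closed* ($F_i=0$). Initially all are open.

When $v$ arrives, write $g_i=g_{iv}$, and let $r_i$ be the total $g$-value of the earlier edges at $i$. Define the deterministic numbers $0\le y_i\le y_i^+\le1$ by
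$$\varphi(y_i)=\gamma r_i,\qquad\varphi(y_i^+)=\gamma(r_i+g_i).$$
The *neighbors* of $v$ are the nodes with $g_i>0$. For each neighbor put
$$p_i=\frac{y_i^+-y_i}{1-y_i}.$$
Note that $0\le p_i\le y_i^+$, because $y_i^+-y_i\le y_i^+(1-y_i)$.

Number the neighbors $1,\dots,d$ in priority order and do the following.

1. Put $R_k=\sum_{i\le k}p_iF_i$ and $m_k=\min(1,R_k)-\min(1,R_{k-1})$. Then $0\le m_i\le p_iF_i$ and $\sum_im_i\le1$.
2. Choose at most one neighbor, taking $i$ with probability $m_i$. Match it to $v$ and close it.
3. Independently close each neighbor $i$ with probability $\kappa_i\in[0,1]$, chosen so that $(1-m_i)(1-\kappa_i)=1-p_i$.

Only open nodes are matched, and matched nodes are closed. So the output is a matching, and it contains $iv$ with probability $\mathbb Em_i$.

In the next two lemmas, the priority orders of all arrivals are arbitrary but fixed.

**Lemma 5.** *Before each arrival, $\mathbb EF_i=1-y_i$, and $\mathrm{Cov}(F_i,F_j)\le0$ for $i\ne j$.*

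*Proof.* This holds initially. Let $F^+$ be the state after an arrival, and set $p_i=m_i=\kappa_i=0$ for non-neighbors. Since $1-m_i-m_j\le(1-m_i)(1-m_j)$,
$$
\begin{aligned}
\mathbb E[F_i^+\mid F]&=(1-p_i)F_i,\\
\mathbb E[F_i^+F_j^+\mid F]&=(1-m_i-m_j)(1-\kappa_i)(1-\kappa_j)F_iF_j\le(1-p_i)(1-p_j)F_iF_j .
\end{aligned}
$$
Take expectations and use $(1-p_i)(1-y_i)=1-y_i^+$. ∎

**Lemma 6.** *At each arrival, for any constants $c_1\ge\dots\ge c_d\ge0$,*
$$\sum_ic_i\,\mathbb Em_i\ge\gamma\sum_ic_ig_i.\tag{4}$$

*Proof.* The vector $c$ is a nonnegative combination of indicators of prefixes, and $\sum_{i\le k}m_i=\min(1,R_k)$. So fix $k$, let all sums range over $i\le k$, and put $R=R_k$ and $a=\gamma\sum g_i$. It suffices to prove $\mathbb E\min(1,R)\ge a$.

By Lemma 5 and the definition of $\varphi$,
$$\mu:=\mathbb ER=\sum(y_i^+-y_i),\qquad\mu-a=\delta\sum\big((y_i^+)^3-y_i^3\big)\ge0 .$$
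Using $p_i\le y_i^+$ and then $3y_iy_i^+\le y_i^2+y_iy_i^++(y_i^+)^2$, we get
$$\mathrm{Var}(p_iF_i)=p_iy_i(y_i^+-y_i)\le y_i^+y_i(y_i^+-y_i)\le\frac{(y_i^+)^3-y_i^3}{3}.\tag{5}$$
The covariances are nonpositive, $12\delta^2=1$, and $a\le\gamma\le1-\delta$. Therefore
$$\mathrm{Var}\,R\le\frac{\mu-a}{3\delta}=4\delta(\mu-a)\le4(1-a)(\mu-a).$$
It follows that
$$(\mathbb E|R-1|)^2\le\mathbb E(R-1)^2\le(\mu-1)^2+4(1-a)(\mu-a)=(1+\mu-2a)^2.$$
Since $1+\mu-2a\ge0$, we conclude that
$$\mathbb E\min(1,R)=\tfrac12\big(1+\mu-\mathbb E|R-1|\big)\ge a.\qquad∎$$

### Choosing the orders

*Proof of Theorem 2(a).* Take $\gamma=\gamma^*$. We draw each order independently, from a distribution that depends only on the input so far. Suppose these distributions have been chosen for the arrivals before $v$.

Consider the finite zero-sum game in which we pick an order for $v$, an opponent picks a neighbor $i$, and our payoff is $\mathbb Em_i-\gamma g_i$. Against any mixed strategy $c$ of the opponent, sort the neighbors by decreasing $c_i$. By (4), averaged over the earlier orders, our expected payoff is nonnegative.

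By the minimax theorem, some distribution over orders therefore has $\mathbb Em_i\ge\gamma g_i$ for every $i$. It can be found by a finite linear program from the input so far. Use it for $v$. ∎

This already proves [1, Theorem 1.2] as stated. To obtain a fast algorithm, we replace minimax by the standard multiplicative weights method [12]. Setting priorities by accumulated shortfall is also familiar from inventory allocation [13].

*Proof of Theorem 2(b).* Take $\gamma=\gamma^*-\varepsilon$. The bounds on $\varphi'$ give $y_i^+-y_i\le8g_i$ and $1-y_i\ge\varphi(1)-\varphi(y_i)\ge\varepsilon$. Hence we always have
$$0\le m_i/g_i\le p_i/g_i\le8/\varepsilon.\tag{6}$$
Put $\eta=\varepsilon^2/8$ and $K=\lceil(\ln n)/(\eta\varepsilon)\rceil$.

**Algorithm.** Run $K$ copies of the basic procedure side by side, each with its own state and coins. Output the matching of one copy, chosen uniformly at the start. When $v$ arrives, set $w_i^{(0)}=1$ for each neighbor $i$. Then, for $t=1,\dots,K$:

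- process $v$ in copy $t$, ordering the neighbors by decreasing $w_i^{(t-1)}/g_i$;
- with $m_i^{(t)}$ denoting that copy's values from step 1, set
$$z_i^{(t)}=m_i^{(t)}/g_i,\qquad w_i^{(t)}=w_i^{(t-1)}\big(1-\eta z_i^{(t)}\big).$$

The cost of an arrival is dominated by $K$ sorts of $d$ numbers, which gives the stated running time. By (6), $0\le\eta z_i^{(t)}\le\varepsilon$, so the weights stay positive.

**Analysis.** Fix $v$ and $t$, and condition on all coins of copies $1,\dots,t-1$. This fixes $w^{(t-1)}$ and the orders used by copy $t$ at *every* arrival. It does not affect the coins of copy $t$. So Lemma 6 applies to copy $t$ with $c_i=w_i^{(t-1)}/g_i$. After removing the conditioning, it gives
$$\mathbb E\sum_iw_i^{(t)}\le(1-\eta\gamma)\,\mathbb E\sum_iw_i^{(t-1)}.$$
Thus $\mathbb Ew_i^{(K)}\le ne^{-\eta\gamma K}$ for each neighbor $i$.

For $0\le s\le\varepsilon$ we have $\ln(1-s)\ge-s/(1-\varepsilon)$. With Jensen's inequality, this yields
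$$-\frac{\eta}{1-\varepsilon}\sum_{t=1}^K\mathbb Ez_i^{(t)}\le\mathbb E\ln w_i^{(K)}\le\ln n-\eta\gamma K .$$
Since the output copy is uniform and independent of all the coins,
$$\frac{\Pr[iv\in M]}{g_i}=\frac1K\sum_{t=1}^K\mathbb Ez_i^{(t)}\ge(1-\varepsilon)(\gamma-\varepsilon)\ge\gamma^*-3\varepsilon.\qquad∎$$
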